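\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ant}{\mathcal N}
\newcommand{\Layer}{\mathcal A}
\newcommand{\EE}{\mathbb E}

\title[Antichain polynomials of three-chain products]
{Stability and real zeros of antichain polynomials for arbitrary three-chain products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the layer-refined antichain polynomial of
$[a]\times[b]\times[c]$, with one variable for each of the $a$ layers, is real
stable if and only if $a\le2$ or $\min(b,c)=1$. This extends Jiang's two-layer
theorem to a classification of all boxes. For the ordinary antichain
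polynomial, we show that $[3]\times[3]\times[c]$ is real-rooted exactly when
$c\notin\{3,4,5\}$. Real-rootedness fails whenever
$3\le a\le b\le c\le a+b-3$, and whenever the shortest side exceeds an absolute
constant. For large $n$, the antichain polynomial of
$[n]\times[n]\times[2n-1]$ is not even log-concave.
\end{abstract}

\maketitle

\section{Introduction}

Let $[r]$ be the chain $1<\cdots<r$. A \emph{box} is a product
$[a]\times[b]\times[c]$ with the coordinatewise order, and its layers are the
sets $L_i=\{i\}\times[b]\times[c]$. Summing over the antichains $S$ of the box,
put
\[
 \Ant_{a,b,c}(x)=\sum_Sx^{|S|},\qquad
 \Layer_{a;b,c}(u_1,\ldots,u_a)=\sum_S\prod_{i=1}^au_i^{|S\cap L_i|}.
\]
A real polynomial is \emph{real stable} if it has no zero whose coordinates all
have positive imaginary part. Stability of $\Layer_{a;b,c}$ implies that
$\Ant_{a,b,c}$ is real-rooted.

Ding and Dong conjectured that $\Ant_{2,b,c}$ is real-rooted and observed that
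$\Ant_{3,3,3}$ is not \cite[Conjecture~4.3 and Remark~4.4]{DingDong}. Jiang
\cite[Theorem~1.1]{Jiang} proved that $\Layer_{2;b,c}$ is real stable, and asked
which boxes with all sides at least $3$ are real-rooted. Ding and Ding
\cite{DingDing} then extended the bivariate stability theorem to two-row Ferrers
shapes. Chen, Dong, and Tang \cite{CDT} gave an independent treatment of boxes
with a side at most $2$ and determined the palindromic boxes. Our first result
decides stability for every box and every number of layers.

\begin{theorem}\label{thm:stable}
For positive integers $a,b,c$, the polynomial $\Layer_{a;b,c}$ is real stable if
and only if $a\le2$ or $\min(b,c)=1$.
\end{theorem}

The new part is necessity. It applies even to a box with a side of length $2$,
when the layers are taken along a longer side. One might now expect that
real-rootedness also requires a side of length at most $2$. This is false.

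\begin{theorem}\label{thm:33c}
The polynomial $\Ant_{3,3,c}$ is real-rooted if and only if
$c\notin\{3,4,5\}$. For $c\ge6$ it has nine simple negative zeros.
\end{theorem}

The next two theorems restrict where further examples can occur.

\begin{theorem}\label{thm:triangle}
If $3\le a\le b\le c\le a+b-3$, then the sum of the squares of the zeros of
$\Ant_{a,b,c}$ is negative. In particular, $\Ant_{n,n,n}$ has nonreal zeros for
every $n\ge3$.
\end{theorem}

\begin{theorem}\label{thm:large}
If $\min(a,b,c)\ge10^{25}$, then $\Ant_{a,b,c}$ is not real-rooted.
\end{theorem}

The constant is not optimized. What matters is that it does not depend on the
proportions of the box. These results answer Jiang's question only in part; the
remaining range is stated in Section~\ref{sec:questions}.

Ding and Dong also conjectured log-concavity for all connected Peck posets
\cite[Conjecture~C]{DingDong}. This was disproved in \cite{CDT} by specially
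constructed posets. We show that it already fails for boxes.

\begin{theorem}\label{thm:logconcave}
For all sufficiently large $n$, the coefficient sequence of $\Ant_{n,n,2n-1}$
is not log-concave.
\end{theorem}

Theorem~\ref{thm:stable} comes from a closed formula for a Rayleigh difference,
evaluated at a Jacobi zero. Theorem~\ref{thm:33c} uses order-polynomial
reciprocity to find test points that work uniformly in $c$. For
Theorem~\ref{thm:triangle} we take the shadow method of \cite{CDT} one
coefficient further, and remove its parity restriction.
Theorem~\ref{thm:large} follows from a scaling limit and a finite moment
calculation, whose input is the published count of weak-order intervals in the
symmetric groups of degree at most $13$ \cite{OEIS}.
Theorem~\ref{thm:logconcave} is a comparison with MacMahon's formula.

\section{A Rayleigh difference and real stability}

Put $f_r=\binom br\binom cr$ and $M=(b+1)(c+1)$, and let
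\[
 F(t)=\sum_rf_rt^r,\qquad J(t)=\sum_r\frac{f_r}{r+1}t^r.
\]
Thus $F=(tJ)'$ is the antichain polynomial of $[b]\times[c]$. Since the box is
self-dual, there are polynomials $E$ and $K$ with
\[
 \Layer_{3;b,c}(u,t,w)\equiv F(t)+(u+w)E(t)+uwK(t)\pmod{u^2,w^2}.
\]

\begin{proposition}\label{prop:rayleigh}
For $t\ne0$,
\begin{equation}\label{eq:rayleigh}
 \frac{12}{M}(E^2-FK)=3MJ^2+2\Bigl(bc-b-c-3+\frac2t\Bigr)FJ
 -\Bigl(b+c-3+\frac4t\Bigr)F^2.
\end{equation}
\end{proposition}

\begin{proof}
Fix an antichain $S$ of size $r$ in the middle layer, and put $s=r+1$. Let $I$
and $I'$ be the ideal and the filter it generates in $[b]\times[c]$. The first
coordinates of $S$ cut $[0,b+1]$ into gaps $g_0,\ldots,g_r$, read upward. The
second coordinates cut $[0,c+1]$ into gaps $h_0,\ldots,h_r$, read downward. Then
\[
 |I|=\sum_{i<j}g_ih_j,\qquad |I'|=\sum_{i>j}g_ih_j.
\]
The complement of $I\cup I'$ consists of mutually incomparable rectangles of
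sizes $(g_i-1)\times(h_i-1)$.

We can add a point $p$ in the first layer and a point $q$ in the third exactly
when $p\notin I$, $q\notin I'$, and $p\not\le q$. If the first two conditions
hold and $p\le q$, then $p$ and $q$ lie in the same rectangle. There are
$Z=\sum_i\binom{g_i}2\binom{h_i}2$ such pairs. Set
\[
 G=\sum_S|I|\,t^{|S|}=\sum_S|I'|\,t^{|S|},\qquad
 H=\sum_S(|I||I'|-Z)\,t^{|S|}.
\]
Then $E=bcF-G$ and $K=(bc)^2F-2bcG+H$, so $E^2-FK=G^2-FH$.

For uniform $S$ of size $r$, the sequences $g$ and $h$ are independent uniform
compositions of $b+1$ and $c+1$ into $s$ positive parts. Vandermonde's
convolution gives
\[
 \EE g_i=\frac{b+1}s,\qquad \EE g_ig_j=\nu+\sigma\delta_{ij},\qquad
 \EE\binom{g_i}2=\sigma,
\]
where $\nu=(b+1)(b+2)/(s(s+1))$ and $\sigma=\nu-(b+1)/s$. Define
$\nu',\sigma'$ in the same way from $c$. We obtain $\EE|I|=\frac M2(1-1/s)$ and
\begin{align*}
 \EE(|I||I'|-Z)
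 &=\nu\nu'\binom s2^2+(\sigma\nu'+\nu\sigma')\binom s3-s\sigma\sigma'\\
 &=\frac M{12}\Bigl(3M+b+c+1-\frac{4(2M+1)}s
   +\frac{4(b+2)(c+2)}{s(s+1)}\Bigr).
\end{align*}
With $J_2=\sum_rf_rt^r/((r+1)(r+2))$, this says that $G=\frac M2(F-J)$ and
\[
 \frac{12}MH=(3M+b+c+1)F-4(2M+1)J+4(b+2)(c+2)J_2.
\]
Finally, the recurrence $(r+1)^2f_{r+1}=(b-r)(c-r)f_r$ gives
\[
 (F-J)/t=F-(b+c+3)J+(b+2)(c+2)J_2.
\]
Eliminating $J_2$ from $G^2-FH$ yields \eqref{eq:rayleigh}.
\end{proof}

\begin{lemma}\label{lem:zero}
If $2\le b\le c$, then $J$ has a simple zero $t_0<-4/(b+c-3)$.
\end{lemma}

\begin{proof}
The Jacobi representation
\[
 J(t)=\frac{(1-t)^b}{b+1}P_b^{(1,c-b)}\Bigl(\frac{1+t}{1-t}\Bigr)
\]
shows that $J$ has $b$ simple negative zeros \cite[Lemma~3.1]{DingDing}. From
the two top coefficients, their mean is $-(b+1)/(c-b+1)$. This is less than
$-4/(b+c-3)$ when $b\ge3$. For $b=2$ we have
$J=1+ct+\frac13\binom c2t^2$, and
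\[
 J\Bigl(-\frac4{c-1}\Bigr)=-\frac{c+3}{3(c-1)}<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We use two standard facts. Specializing a variable to a real number, or taking
the multi-affine part, sends a real stable polynomial to a real stable
polynomial or to zero \cite{BB,Wagner}. Also, if $k_0+k_1u+k_2w+k_3uw$ is real
stable, then $k_1k_2\ge k_0k_3$ \cite{Branden}.

The case $a=2$ is \cite[Theorem~1.1]{Jiang}, and $a=1$ follows by
specialization. If $b=1$, then
$\Layer_{a;1,c}=\sum_j\binom cje_j(u_1,\ldots,u_a)$ is symmetric and
multi-affine. Its diagonal $\Ant_{1,a,c}$ is real-rooted, so it is stable by the
Grace--Walsh--Szeg\H{o} theorem \cite{Wagner}. The case $c=1$ is symmetric.

Now let $a\ge3$ and $2\le b\le c$, and suppose that $\Layer_{a;b,c}$ is stable.
Set $u_i=0$ for $i>3$ and $u_2=t_0$, with $t_0$ from Lemma~\ref{lem:zero}. The
two facts give $(E^2-FK)(t_0)\ge0$. But $J(t_0)=0$,
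$F(t_0)=t_0J'(t_0)\ne0$, and $b+c-3+4/t_0>0$. Hence \eqref{eq:rayleigh} is
negative at $t_0$, a contradiction.
\end{proof}

\section{Reciprocity and a real-rooted family}

Write $N_c=\Ant_{3,3,c}$ and $P=[3]\times[3]$. An antichain of $P\times[c]$ is
the graph of a strictly order-reversing map from a subset of $P$ to $[c]$.
Therefore
\begin{equation}\label{eq:extended}
 N_c(x)=\sum_{S\subseteq P}\Omega_S^\circ(c)\,x^{|S|},
\end{equation}
where $\Omega^\circ_S$ is the strict order polynomial. This is the extended
strict order polynomial of Langner and Witek \cite{LW}, who expand it in a
binomial basis. For locating zeros, a different form is more convenient. Define
\begin{align*}
 R_0&=1-9\tau+\tfrac{45}2\tau^2-\tfrac{149}6\tau^3+\tfrac{43}3\tau^4
      -\tfrac{14}3\tau^5+\tfrac{79}{90}\tau^6\\
    &\qquad-\tfrac{59}{630}\tau^7+\tfrac1{192}\tau^8-\tfrac1{8640}\tau^9,\\
 R_1&=\tfrac{27}2-\tfrac{355}6\tau+\tfrac{499}6\tau^2-\tfrac{317}6\tau^3
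      +\tfrac{154}9\tau^4-\tfrac{26}9\tau^5+\tfrac{173}{720}\tau^6
      -\tfrac{13}{1680}\tau^7,\\
 R_2&=\tfrac{57}2-\tfrac{137}2\tau+\tfrac{2363}{45}\tau^2
      -\tfrac{769}{45}\tau^3+\tfrac{689}{288}\tau^4-\tfrac{169}{1440}\tau^5,\\
 R_3&=\tfrac{27}2-\tfrac{223}{14}\tau+\tfrac{3917}{720}\tau^2
      -\tfrac{1139}{2160}\tau^3,\qquad
 R_4=\tfrac{59}{64}-\tfrac{467}{1344}\tau.
\end{align*}

\begin{lemma}
For every $c\ge0$,
\begin{equation}\label{eq:Rform}
 (1-v)^9N_c\Bigl(\frac{-2v}{1-v}\Bigr)
 =\sum_{j=0}^4R_j\bigl((2c+1)v\bigr)v^{2j}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:extended}, both sides are polynomials in $c$ of degree at most $9$.
By order-polynomial reciprocity \cite[Sec.~3.15]{Stanley},
$(-1)^{|S|}\Omega_S^\circ(-1-c)$ is the number of antichains of $S\times[c]$.
Summing first over the antichains $T$ of $P\times[c]$ gives
\[
 N_{-1-c}(x)=\sum_T(-x)^{|T|}(1-x)^{9-|T|}
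 =(1-x)^9N_c\Bigl(\frac x{x-1}\Bigr).
\]
Thus both sides of \eqref{eq:Rform} are invariant under
$(c,v)\mapsto(-1-c,-v)$, and it suffices to compare them at five nonnegative
values of $c$. Expansion shows that they agree for $N_0=1$ and
\begin{align*}
 N_1&=1+9x+9x^2+x^3,\\
 N_2&=1+18x+63x^2+68x^3+23x^4+2x^5,\\
 N_3&=1+27x+162x^2+350x^3+310x^4+114x^5+15x^6+x^7,\\
 N_5&=1+45x+495x^2+2155x^3+4360x^4+4360x^5\\
    &\qquad+2141x^6+505x^7+49x^8+x^9.
\end{align*}
Here $N_2$ comes from \cite[Eq.~(3.6)]{Jiang}, and $N_3,N_5$ from
\cite[Example~3.6]{DingDong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:33c}]
Let $c\ge6$. For each $\tau$ in the following table, take $v=\tau/(2c+1)$.
Then $0<v<1$ and $v^2\le\tau^2/169$. The entries are rounded to four decimals.
\[
\begin{array}{r|rrrrr}
 \tau&R_0&R_1&R_2&R_3&R_4\\ \hline
 0.5&-0.2162&-0.9130&5.3875&6.8299&0.7481\\
 1&0.1226&-0.8786&-2.3028&2.4844&0.5744\\
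 2&-0.2021&0.8873&-0.6444&-0.8146&0.2269\\
 2.85&0.0009&0.0047&-0.0276&0.0854&-0.0684\\
 5&-3.4081&9.1349&-8.8611&3.9497&-0.8155\\
 6.5&2.4157&-13.6572&17.5925&-4.9978&-1.3367\\
 7.8&-1.6042&-12.6348&46.3277&-29.9947&-1.7884\\
 10&356.7672&24.2143&-306.7778&-129.0728&-2.5528
\end{array}
\]
In each row, \eqref{eq:Rform} has the sign of $R_0$. For $\tau\ne6.5,7.8$ this
holds because $|R_0|>\sum_{j\ge1}|R_j|(\tau^2/169)^j$. For $\tau=6.5$ the sum
decreases in $v^2$ on $[0,1/4]$ and exceeds $0.017$ at $1/4$. For $\tau=7.8$ the
first three terms form a convex function of $v^2$ that is negative at $0$ and at
$0.36$, and the last two terms are negative.

Together with $N_c(0)=1$, we obtain eight sign changes on the negative axis,
ending with a positive value. Since $c\ge5$, the polynomial $N_c$ has degree
$9$, so there is a ninth sign change further left.

The cases $c\le2$ follow from Theorem~\ref{thm:stable}. For $c=3$ the sum of the
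squared zeros is $15^2-2\cdot114<0$. Finally, a real-rooted polynomial $N$
satisfies $(N')^2\ge NN''$ on the real line. This fails for $c=4$ and $c=5$,
since
\begin{align*}
 (N_4,N_4',N_4'')(-4)&=(-12399,\ 15188,\ -25724),\\
 (N_5,N_5',N_5'')(-3)&=(-2024,\ 7362,\ -29808).\qedhere
\end{align*}
\end{proof}

\section{Antichains near the middle rank}

Assume that $3\le a\le b\le c\le a+b-3$. Let $d_j$ be the number of antichains
with $j$ fewer elements than a largest one. The sum of the squared zeros of
$\Ant_{a,b,c}$ is
\begin{equation}\label{eq:squares}
 (d_1/d_0)^2-2d_2/d_0.
\end{equation}
We determine $d_0$, bound $d_1$ above, and bound $d_2$ below. For $a+b+c$ odd,
the analysis of $d_1$ by shadows and boundary intervals is due to Chen, Dong,
and Tang \cite[Secs.~2 and~3.1]{CDT}. We give an argument covering both
parities.

Use coordinates $0\le x_i\le A_i$, where $(A_1,A_2,A_3)=(a-1,b-1,c-1)$. Put
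$\rho=(A_1+A_2+A_3)/2$ and $\alpha_i=\rho-A_i\ge1$. The $\alpha_i$ are all
integers if $a+b+c$ is odd, and all half-integers otherwise. Let
$\sigma_1,\sigma_2$ be their first two elementary symmetric functions, and put
\[
 V=\sigma_1^2-3\sigma_2=\tfrac12\bigl((a-b)^2+(b-c)^2+(c-a)^2\bigr).
\]
When $\rho+\delta$ is an integer, let $H_\delta$ be the rank
$x_1+x_2+x_3=\rho+\delta$. For $|\delta|\le\min\alpha_i$, it is a hexagon in the
triangular lattice with
\[
 |H_\delta|=\sigma_2+\sigma_1+1-\delta^2.
\]
Its \emph{lower side} $x_i=0$ has $\alpha_i-\delta$ edges, and its \emph{upper
side} $x_i=A_i$ has $\alpha_i+\delta$ edges. The side $x_i=0$ is adjacent to the
two upper sides with other indices. An \emph{interval} is a nonempty set of
consecutive points of a side, and a \emph{row} is the set of points of a rank
with one coordinate fixed. Write $\partial$ and $\nabla$ for the lower and upper
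shadows, and put $e(D)=|\partial D|-|D|$.

\begin{lemma}\label{lem:shadow}
Let $\delta>0$ and $\varnothing\ne D\subseteq H_\delta$. Then $e(D)\ge0$, and
$e(D)\ge1$ if $\delta\ge1$. If $\delta\le3/2$ and $e(D)\le1$, then one of the
following holds:
\begin{enumerate}
\item[(i)] $D$ is an interval of a lower side, and $e(D)=1$;
\item[(ii)] $D=H_\delta$, and $e(D)=2\delta-1$;
\item[(iii)] $\delta=1/2$, the set $H_\delta\setminus D$ is a point or an
interval of an upper side, and $e(D)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Products of chains have log-concave rank numbers and satisfy
$|\partial D|/|H_{\delta-1}|\ge|D|/|H_\delta|$ \cite{Engel}. This gives the
first assertion. Now let $\delta\le3/2$. Note that $\alpha_i+\delta\ge2$ and
$\alpha_i\ge\delta$ for each $i$.

Suppose first that $D$ misses a lower side, say $x_3=0$. Project to the
coordinates $(x_1,x_2)$. Then $\partial D$ becomes $D\sqcup X$, where $X$
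consists of the points of $\mathbb N^2\setminus D$ covered by a point of $D$.
Every point of $D$ has $x_1+x_2\ge\alpha_3+\delta$, so every descending lattice
path from $D$ to the origin meets $X$. Hence $e(D)=|X|\ge1$; this step needs
only $\alpha_3+\delta\ge1$. Since $\alpha_3+\delta\ge2$, the origin is not in
$X$. A point off the axes is joined to the origin by two internally disjoint
paths. Thus $|X|=1$ forces $D$ to lie on the axes, and then to be a single
interval.

The function $e$ is additive over the components of the cover graph on
$D\cup\partial D$. So (i) holds unless the points of $D$ in one component meet
all three lower sides. Assume this, and put $U=H_{\delta-1}\setminus\partial D$.
The sets $U\cup\nabla U$ and $D\cup\partial D$ are disjoint.

Projection along $(1,1,1)$ embeds the cover graph of
$H_{\delta-1}\cup H_\delta$ in the planar honeycomb lattice. The function
$x_i-(x_1+x_2+x_3)/3$ is least on the side $x_i=0$ of $H_\delta$ and greatest on
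the side $x_i=A_i$ of $H_{\delta-1}$. These six sides therefore lie on the
boundary of the convex hull, with lower and upper sides alternating. By
planarity, no component of $U\cup\nabla U$ meets all three upper sides of
$H_{\delta-1}$.

Apply the dual of the projection argument to each such component, with
$1-\delta$ in place of $\delta$. It gives $|\nabla U|-|U|\ge1$ if
$U\ne\varnothing$. When $\delta=1/2$, equality forces $U$, and hence $\nabla U$,
to be an interval of an upper side. The alternatives (ii) and (iii) now follow
from
\[
 e(D)=(2\delta-1)+|H_\delta\setminus(D\cup\nabla U)|+(|\nabla U|-|U|).\qedhere
\]
\end{proof}

A \emph{block} of $H=H_\delta$ is a single point of $H$, or an interval with at
least two points. The \emph{single move} on a block $B$ deletes $B$ from $H$. If
$|B|\ge2$, it also inserts the $|B|-1$ joins of consecutive points of $B$ on a
lower side, or their meets on an upper side. The result is an antichain of size
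$|H|-1$. If $\ell$ runs over the numbers of edges of the six sides, the number
of single moves is
\[
 z_1(\delta)=|H|+\sum\binom{\ell+1}2
 =\sigma_1^2-\sigma_2+2\sigma_1+1+2\delta^2.
\]

\begin{lemma}\label{lem:d1}
If $a+b+c$ is odd, then $d_0=1$ and $d_1\le z_1(0)+2$. If $a+b+c$ is even, then
$d_0=2$ and $d_1\le2z_1(1/2)$.
\end{lemma}

\begin{proof}
Let $H=H_0$ in the odd case and $H=H_{-1/2}$ in the even case. For an antichain
$S$ and $j\ge1$, let $D_j$ be the part of the ideal generated by $S$ lying $j$
ranks above $H$. Let $U_j$ be the part of the filter generated by $S$ lying $j$
ranks below $H$. The sets $S\cap H$, $\partial D_1$, and $\nabla U_1$ are
disjoint. The other ranks of $S$ are $D_j\setminus\partial D_{j+1}$ and
$U_j\setminus\nabla U_{j+1}$. Hence
\[
 |H|-|S|=|H\setminus(S\cup\partial D_1\cup\nabla U_1)|
 +\sum_je(D_j)+\sum_j(|\nabla U_j|-|U_j|).
\]
All terms are nonnegative. Suppose that their sum is at most $1$, and apply
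Lemma~\ref{lem:shadow} and its dual.

In the odd case each nonempty $D_j$ or $U_j$ contributes at least $1$. So $S$ is
$H_0$, a single move on $H_0$, or $H_{\pm1}$.

In the even case, if $D_1$ is empty or of type (i), then $S$ is $H_{-1/2}$ or a
single move on it. If $D_1$ is of type (ii) or (iii), then $S$ is $H_{1/2}$ or a
single move on it.
\end{proof}

For $|\delta|\le1/2$, every side of $H=H_\delta$ has at least one edge. Each of
the following \emph{double moves} gives an antichain of size $|H|-2$.
\begin{enumerate}
\item[(a)] Make single moves on two disjoint blocks.
\item[(b)] Make a single move, and repeat the operation on at least two
consecutive inserted points.
\item[(c)] Make a single move on an interval $B$ of the side $x_i=0$, with
$|B|\ge2$. Choose an interval $B'\subseteq B$, insert its translate by the $i$th
unit vector, and delete the $|B'|+1$ points of the row $x_i=1$ below this
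translate. The dual operation is allowed on an upper side.
\item[(d)] Replace the vertices of a unit triangle by the point that covers all
three, or is covered by all three.
\end{enumerate}
The \emph{support} of a move is the set of deleted points of $H$. Different
double moves give different antichains. Indeed, only (b) inserts a point two
ranks from $H$, and only (c) and (d) insert a point with three neighbors in $H$.
The inserted points then determine the intervals or the triangle used.

\begin{lemma}\label{lem:count}
For $|\delta|\le1/2$, the number $z_2(\delta)$ of double moves satisfies
\[
 z_1(\delta)^2-2z_2(\delta)=1-V-12\delta^2.
\]
\end{lemma}

\begin{proof}
Write $\sum\ell\ell'$ for the sum over the six pairs of adjacent sides. A side
with $\ell$ edges has $\binom{\ell+2}2$ intervals and $\binom{\ell+3}4$
unordered pairs of disjoint intervals. Thus the number of ordered pairs of
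blocks that meet is
\[
 \iota=|H|+\sum\Bigl[\binom{\ell+2}2^2-2\binom{\ell+3}4-(\ell+1)\Bigr]
 +2\sum\ell\ell'.
\]
The numbers of moves of types (a)--(d) are
\[
 \frac{z_1^2-\iota}2,\quad \sum\binom{\ell+2}4,\quad
 \sum\Bigl[\binom{\ell+4}4-(\ell+1)\Bigr],\quad 2|H|-\sum\ell-2,
\]
the last by Pick's formula. The identity
\[
 \binom{\ell+2}2^2-2\binom{\ell+2}4-2\binom{\ell+3}4-2\binom{\ell+4}4
 =-\binom{\ell+2}2
\]
now gives
\[
 z_1^2-2z_2=-3|H|-\sum\binom{\ell+1}2+2\sum\ell\ell'+2\sum\ell+4.
\]
Substitute $\sum\ell=2\sigma_1$, $\sum\ell\ell'=2\sigma_2-6\delta^2$, and
$\sum\binom{\ell+1}2=\sigma_1^2-2\sigma_2+\sigma_1+3\delta^2$.
\end{proof}

It remains to control overlaps between moves on adjacent ranks. Let $\kappa$ be
the number of sides of the box equal to $3$.

\begin{lemma}\label{lem:overlap}
In the odd case, at most $\kappa$ antichains arise both from a double move on
$H_0$ and from a single move on $H_1$. In the even case, at most three arise
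from double moves on both $H_{-1/2}$ and $H_{1/2}$.
\end{lemma}

\begin{proof}
Let $S$ be such an antichain, let $H^+$ be the higher of the two ranks, and let
$D$ be the part of $H^+$ in the ideal generated by $S$. The move on the lower
rank shows that $D$ lies in the union of the lower sides, or is a single point,
or lies in a strip $x_j\le1$. The support $T$ of the move on $H^+$ contains
$H^+\setminus D$.

Each upper side of $H^+$ has at least two edges. Let $q_i\in H^+$ have $x_i=A_i$
and $x_{i+1}=1$, with indices modulo $3$. This point is not a corner, so a block
contains at most one $q_i$. In the even case all $A_i\ge3$, so two adjacent rows
cannot contain all three $q_i$. Hence some $q_i$ lies outside $T$, and therefore
in $D$. It follows that $D$ lies in a strip $x_j\le1$. So $T$ contains every
point of $H^+$ with $x_j\ge2$.

In the odd case, the block $T$ must then be the whole side $x_j=A_j$, and
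$A_j=2$. In the even case, the row $x_j=A_j-1$ has at least four points. A
support contains at most two of them unless the move is of type (c) on the side
$x_j=A_j$. Covering the row then forces $B'=B$ to be the whole side. In both
cases $j$ determines $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
In the even case, count the double moves on $H_{\pm1/2}$ together with the two
ranks $H_{\pm3/2}$. Lemma~\ref{lem:overlap} gives $d_2\ge2z_2(1/2)-1$. By
Lemmas~\ref{lem:d1} and~\ref{lem:count}, the quantity \eqref{eq:squares} is at
most
\[
 z_1(1/2)^2-2z_2(1/2)+1=-1-V<0.
\]

In the odd case, count the double moves on $H_0$ and the single moves on
$H_{\pm1}$. Since $z_1(\pm1)=z_1(0)+2$, Lemma~\ref{lem:overlap} and its dual
give $d_2\ge z_2(0)+2z_1(0)+4-2\kappa$. Thus
\[
 d_1^2-2d_2\le z_1(0)^2-2z_2(0)-4+4\kappa=-3-V+4\kappa.
\]
This is negative if $a\ge4$. If $a=3$, then $b=c$, and for $b\ge5$ the bound is
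$1-(b-3)^2<0$. For $b=3$ and $b=4$, the pairs $(d_1,d_2)$ are $(15,114)$ and
$(22,274)$ by \cite[Example~3.6(a),(c)]{DingDong}. Both satisfy $d_1^2<2d_2$.
\end{proof}

\section{A moment obstruction for large boxes}

Let $w_n$ be the number of pairs of permutations of $[n]$ for which the
inversion set of the first is contained in that of the second. These pairs are
the intervals of the weak order; see \cite{HP}. The probability that $n$
independent uniform points of $[0,1]^3$ form an antichain is $w_n/n!^2$. Indeed,
after sorting by the first coordinate, the condition is that every noninversion
of the second coordinate is an inversion of the third. Put
\[
 W(y)=\sum_{n\ge0}\frac{w_n}{n!^3}y^n.
\]
For a power series $f$ with constant term $1$, define numbers $p_n(f)$ and a
linear functional $\Lambda_f$ on $\mathbb R[z]$ by
\[
 \log f(y)=\sum_{n\ge1}(-1)^{n-1}p_n(f)\frac{y^n}n,\qquad
 \Lambda_f(z^j)=p_{j+1}(f).
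\]
If $f=\prod_i(1+r_iy)$ with all $r_i>0$, then every real polynomial $Q$
satisfies
\begin{equation}\label{eq:positive}
 \Lambda_f(Q^2)=\sum_ir_iQ(r_i)^2\ge0.
\end{equation}

\begin{lemma}\label{lem:certificate}
Let $Q_0=(z-0.47791056)(z-0.117)$ and
\[
 Q=Q_0\cdot(z^4-0.11z^3+0.0034z^2-0.000029z+0.00000002),
\]
where the decimals are exact. Then $\Lambda_W(Q^2)<-2\cdot10^{-19}$.
\end{lemma}

\begin{proof}
The values $w_n$ below are taken from \cite{OEIS}. The rational numbers
$p_n=p_n(W)$ follow from Newton's identities,
\[
 \frac{nw_n}{n!^3}=\sum_{j=1}^n(-1)^{j-1}p_j\frac{w_{n-j}}{(n-j)!^3},
 \qquad w_0=1,
\]
and are listed with error less than $10^{-22}$.
\[
\begin{array}{r|r|l}
 n&w_n&p_n\\ \hline
 1&1&1\\
 2&3&0.25\\
 3&17&0.1111111111111111111111\\
 4&151&0.0523726851851851851852\\
 5&1899&0.0249537037037037037037\\
 6&31711&0.0119172453703703703704\\
 7&672697&0.0056944216987206405196\\
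 8&17551323&0.0027213139966063333218\\
 9&549500451&0.0013005318857115047556\\
 10&20246665349&0.0006215364267457803345\\
 11&864261579999&0.0002970386462017965172\\
 12&42190730051687&0.0001419578847501612542\\
 13&2329965898878307&0.0000678431695134718364
\end{array}
\]
The absolute values of the coefficients of $Q^2$ sum to less than $4$, so the
table determines $\Lambda_W(Q^2)$ to within $4\cdot10^{-22}$. To evaluate it,
put $\mu_j=10^{4+2j}\Lambda_W(z^jQ_0^2)$. To the digits shown,
$\mu_0,\ldots,\mu_8$ are
\begin{gather*}
 8.837132,\quad 8.833004,\quad 27.646228,\quad 122.080963,\quad 637.545642,\\
 3649.76792,\quad 21990.0333,\quad 136243.805,\quad 856718.2.
\end{gather*}
Then $10^{20}\Lambda_W(Q^2)$ equals
\[
 4\mu_0-116\mu_1+977\mu_2-2016\mu_3+1798\mu_4-806\mu_5+189\mu_6-22\mu_7+\mu_8,
\]
which lies between $-30$ and $-29$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
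Put $m=\min(a,b,c)$ and $f(y)=\Ant_{a,b,c}(y/(abc))$. Then $n!\,[y^n]f$ is the
probability that $n$ independent uniform points of the box are distinct and form
an antichain. Obtain these points by scaling and rounding up uniform points of
$[0,1]^3$. The order relations are unchanged unless two rounded points share a
coordinate. Hence
\[
 \bigl|[y^n](f-W)\bigr|\le\frac3m\binom n2\frac1{n!}.
\]
On $|y|\le1/2$ this gives $|f-W|\le3\sqrt e/(8m)<0.62/m$. The $n$th coefficients
of $f$ and $W$ lie in $[0,1/n!]$, so on this disk both functions take values
within $\sqrt e-1<0.65$ of $1$. Therefore $|\log f-\log W|<2/m$ there, and
Cauchy's estimate gives
\[
 |p_n(f)-p_n(W)|\le n2^{n+1}/m.
\]
Since $\deg Q^2=12$ and $\sum_j2^j|[z^j]Q|<90$, it follows that
\[
 |\Lambda_f(Q^2)-\Lambda_W(Q^2)|\le52\cdot90^2/m<10^{-19}
\]
for $m\ge10^{25}$. Lemma~\ref{lem:certificate} now gives $\Lambda_f(Q^2)<0$. If
$f$ were real-rooted, its zeros would be negative, and this would contradict
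\eqref{eq:positive}.
\end{proof}

\section{Failure of log-concavity}

Let $P=[n]\times[n]$, and let $M_s$ be the number of weakly increasing maps
$P\to\{0,\ldots,s\}$. For fixed $s$, MacMahon's formula
\cite[Sec.~7.21]{Stanley} gives
\begin{equation}\label{eq:macmahon}
 M_s=\prod_{i=0}^{s-1}\binom{2n+i}n\Big/\binom{n+i}n=4^{sn+O(\log n)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:logconcave}]
Let $d_k$ be the coefficient of $x^{n^2-k}$ in $\Ant_{n,n,2n-1}$. As in
\eqref{eq:extended}, it counts the pairs $(X,f)$ with $X\subseteq P$, $|X|=k$,
and $f\colon P\setminus X\to[2n-1]$ strictly increasing. Write
$g(i,j)=f(i,j)-(i+j-1)$.

For $X=\{(1,1),(n,n)\}$, every weakly increasing $g$ with values in
$\{-1,0,1\}$ is allowed. If $(1,2)$ and $(2,1)$ are added to $X$, the value $-2$
is allowed as well. Thus
\[
 d_2\ge M_2/3^2,\qquad d_4\ge M_3/4^4.
\]

Now fix $X$ with $|X|=3$, and let $p\notin X$. If a saturated chain from $(1,1)$
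to $p$ meets $X$ in $k$ points, then $g(p)\ge-k$. Similarly, a chain from $p$ to
$(n,n)$ meeting $X$ in $k$ points gives $g(p)\le k$. So $|g|\le3$. Moreover, $g$
weakly increases along every cover relation of $P$ that avoids $X$. Hence there
are only $n^{O(1)}$ possibilities for $g$ on any one row or column.

Remove the first and last rows and columns, and all rows and columns that meet
$X$. On the remaining grid $g$ is weakly increasing. Let $p_0<p_1$ be the least
and greatest elements of this grid. Suppose that $r_0$ points of $X$ lie below
$p_0$ and $r_1$ lie above $p_1$, so that $r_0+r_1\le3$. There are two saturated
chains from $(1,1)$ to $p_0$ sharing only their endpoints, and one of them meets
$X$ at most $\lceil r_0/2\rceil$ times. The same argument applies above $p_1$.
Thus on the remaining grid
\[
 -\lceil r_0/2\rceil\le g\le\lceil r_1/2\rceil,
\]
and this range contains at most three integers. Summing over $X$ gives
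$d_3\le n^{O(1)}M_2$. By \eqref{eq:macmahon},
\[
 \frac{d_2d_4}{d_3^2}\ge4^{\,n-O(\log n)},
\]
which exceeds $1$ for large $n$.
\end{proof}

\section{Further questions}\label{sec:questions}

For $a\le b\le c$, real-rootedness of $\Ant_{a,b,c}$ is left undecided here
exactly when $3\le a<10^{25}$, $b\ge4$, and $c\ge a+b-2$. Are there only
finitely many pairs $(a,b)$ with $3\le a\le b$ for which some $c\ge b$ gives a
real-rooted polynomial? It would also be interesting to find the smallest box
that is not log-concave, and to decide whether $\Ant_{a,b,c}$ is always
unimodal.

\begin{thebibliography}{99}

\bibitem{BB}
J.~Borcea and P.~Br\"and\'en, \emph{The Lee--Yang and P\'olya--Schur programs.
II. Theory of stable polynomials and applications}, Comm. Pure Appl. Math.
\textbf{62} (2009), 1595--1631.

\bibitem{Branden}
P.~Br\"and\'en, \emph{Polynomials with the half-plane property and matroid
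theory}, Adv. Math. \textbf{216} (2007), 302--320.

\bibitem{CDT}
X.~Chen, Y.~Dong, and S.~Tang, \emph{Antichain polynomials of products of chains
and minuscule posets}, arXiv:2609.28983 (2026).

\bibitem{DingDing}
J.~Ding and L.~Ding, \emph{A common interleaver for two antichain polynomials on
$[k]\times P_{n,s}$}, arXiv:2609.25717 (2026).

\bibitem{DingDong}
J.~Ding and C.-P.~Dong, \emph{Antichain generating polynomials of posets},
arXiv:1905.06692 (2019).

\bibitem{Engel}
K.~Engel, \emph{Sperner Theory}, Cambridge University Press, 1997.

\bibitem{HP}
A.~Hammett and B.~Pittel, \emph{How often are two permutations comparable?},
Trans. Amer. Math. Soc. \textbf{360} (2008), 4541--4568.

\bibitem{Jiang}
W.~Jiang, \emph{Real stability of layer-refined antichain polynomials for
three-chain products with a two-element factor}, arXiv:2609.10609 (2026).

\bibitem{LW}
J.~Langner and H.~A.~Witek, \emph{In how many distinct ways can flocks be
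formed? A problem in sheep combinatorics}, arXiv:2010.03121 (2020).

\bibitem{OEIS}
OEIS Foundation, \emph{The On-Line Encyclopedia of Integer Sequences}, entry
A007767, \url{https://oeis.org/A007767}.

\bibitem{Stanley}
R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~1 (2nd ed., 2012) and
Vol.~2 (1999), Cambridge University Press.

\bibitem{Wagner}
D.~G.~Wagner, \emph{Multivariate stable polynomials: theory and applications},
Bull. Amer. Math. Soc. \textbf{48} (2011), 53--84.

\end{thebibliography}

\end{document}
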